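\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ep}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ls}{\lesssim}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title[Benjamin-Ono approximation for all time]{Benjamin-Ono equations approximate the Calogero-Moser lattice for all time}
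\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that small long waves in the infinite Calogero-Moser lattice are shadowed for all time by two counter-propagating solutions of the Benjamin-Ono equation, and conversely. Among the potentials $|x|^{-\al}$ with $1<\al<3$, only $\al=2$ has this property. On the usual long-wave time scale, we extend Wright's approximation theorem to the whole range of $\al$ and show that its error bound is sharp.
\end{abstract}
\maketitle

\section{Introduction}
Particles at positions $\dots<x_j(t)<x_{j+1}(t)<\cdots$ which repel one another through the potential $|x|^{-\al}$ obey the generalized Calogero-Moser system
\be\label{CM}
\ddot x_j=-\al\sum_{m\ge1}\left[(x_{j+m}-x_j)^{-\al-1}-(x_j-x_{j-m})^{-\al-1}\right],\qquad j\in\Z.
\ee
We always take $\al\in(1,3)$. Ingimarson \& Pego \cite{IP} found by a formal expansion that long waves in \eqref{CM} are governed by the generalized Benjamin-Ono equation
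\be\label{BO}
\kappa_1u_\tau+\kappa_2uu_X+\kappa_3H|D|^\al u=0.
\ee
Here $D=-i\partial_X$, $H=-i\sgn D$ and, with $\zeta_\al=\sum_{m\ge1}m^{-\al}$ and sound speed $c=\sqrt{\al(\al+1)\zeta_\al}$,
$$
\kappa_1=2c,\quad \kappa_2=\al(\al+1)(\al+2)\zeta_\al,\quad
\kappa_3=\al(\al+1)\int_0^\infty\frac{1-\sinc^2(s/2)}{s^\al}\,ds .
$$
The classical, integrable, case of both equations is $\al=2$, where $c=\kappa_3=\pi$ and $\kappa_2=4\pi^2$.

Wright \cite{W} made this limit rigorous. Put $r_j=x_{j+1}-x_j-1$ and $p_j=\dot x_j$, and define errors $\mu,\nu$ by
\be\label{one}
r_j=-\ep^{\al-1}u(\ep(j-ct),\ep^\al t)+\mu_j,\qquad p_j=c\ep^{\al-1}u(\ep(j-ct),\ep^\al t)+\nu_j .
\ee
We write $\|\cdot\|$ for the norm of $\ell^2$ or $L^2$, $\|f,g\|=\|f\|+\|g\|$, $\delta f_j=f_{j+1}-f_j$, and
$$
\gamma_\al=\min\{2\al-5/2,\ 3/2\}.
$$
His theorem says that if $u$ is bounded in $H^6$ for $|\tau|\le\tau_0$, then errors which start out $O(\ep^{\gamma_\al})$ remain so for $|t|\le\tau_0/\ep^\al$. It requires $\al>\al_*$ for a certain $\al_*\in(1.45,1.5)$. He also conjectured that the exponent $\gamma_\al$ is sharp.

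Our main result removes the restriction on time when $\al=2$. It also lowers $H^6$ to $H^1$ and allows waves in both directions. We consider all data with
\be\label{long}
\|r(0),p(0)\|+\ep^{-1}\|\delta r(0),\delta p(0)\|\le C_1\ep^{\al-3/2}.
\ee
Given two solutions $u^\pm$ of \eqref{BO}, we evaluate them at the positions of the particles, setting $u^\pm_j(t)=u^\pm(\ep(\pm x_j(t)-ct),\ep^\al t)$, and replace \eqref{one} by
\be\label{two}
r_j=-\ep^{\al-1}(u_j^++u_j^-)+\mu_j,\qquad p_j=c\ep^{\al-1}(u_j^+-u_j^-)+\nu_j .
\ee

\begin{theorem}\label{main}
Define $\mu,\nu$ by \eqref{two}. If $\al=2$, then for every $C_1>0$ there are $C_2,\ep_*>0$ such that {\rm(a)} and {\rm(b)} hold for $\ep\in(0,\ep_*]$.
\begin{enumerate}
\item[(a)] For every solution of \eqref{CM} satisfying \eqref{long} there are solutions $u^\pm$ of \eqref{BO} with $\sup_{\tau\in\R}\|u^\pm(\cdot,\tau)\|_{H^1}\le C_2$ and
\be\label{forever}
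\sup_{t\in\R}\|\mu(t),\nu(t)\|\le C_2\ep^{3/2}.
\ee
\item[(b)] For every pair of solutions $u^\pm\in C(\R;H^1)$ of \eqref{BO} with $\|u^\pm(\cdot,0)\|_{H^1}\le C_1$ there is a solution of \eqref{CM} for which \eqref{forever} holds.
\end{enumerate}
If $\al\ne2$, there are instead $C_1,c_0>0$ with the following property.
\begin{enumerate}
\item[(c)] For every $C_2$ and all sufficiently small $\ep$, there is a solution of \eqref{CM} on an interval $[0,T]$, satisfying \eqref{long}, such that
$\sup_{0\le t\le T}\|\mu(t),\nu(t)\|\ge c_0\ep^{\al-3/2}$
for every pair of solutions $u^\pm$ bounded by $C_2$ in $H^1$ on $[0,\ep^\al T]$.
\end{enumerate}
\end{theorem}

In (a) the profiles $u^\pm$ are tuned to the lattice solution. When the profile is prescribed and the data are perturbed arbitrarily, as in \cite{W}, the error grows at most linearly. Thus the time of validity improves from $O(\ep^{-2})$ to $o(\ep^{-3})$, and this is optimal.

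\begin{theorem}\label{linear}
Let $\al=2$ and define $\mu,\nu$ by \eqref{one}. For every $C_1>0$ there are $C_2,\ep_*>0$ such that the following is true for $\ep\in(0,\ep_*]$. If $u\in C(\R;H^2)$ solves \eqref{BO} and
$$
\|u(\cdot,0)\|_{H^2}\le C_1,\qquad \|\mu(0),\nu(0)\|\le C_1\ep^{3/2},\qquad \sup_j|x_j(0)-j|\le C_1,
$$
then
$$
\|\mu(t),\nu(t)\|\le C_2\ep^{3/2}(1+\ep^2|t|)\quad\text{for all }t\in\R.
$$
The third hypothesis can be dropped if $j-ct$ is replaced by $x_j(t)-ct$ in \eqref{one}. There are examples in which $\|\mu(t),\nu(t)\|\ge C^{-1}\ep^{7/2}|t|$ for $C\ep^{-2}\le|t|\le\ep^{-3}$.
\end{theorem}

Our last result covers every $\al$ and confirms Wright's conjecture.

\begin{theorem}\label{sharp}
Let $\al\in(1,3)$ and $C_1,\tau_0>0$. Let $u$ be a solution of \eqref{BO} which is bounded in $H^6$ for $|\tau|\le\tau_0$, and define $\mu,\nu$ by \eqref{one}. There are $C_2,\ep_*>0$ such that the following is true for $\ep\in(0,\ep_*]$. Assume $\|\mu(0),\nu(0)\|\le C_1\ep^{\gamma_\al}$ and, if $\al\le5/4$, also $\|\delta^2\mu(0),\delta^2\nu(0)\|\le C_1\ep^{\al+1/2}$. Then
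$$
\sup_{|t|\le\tau_0/\ep^\al}\|\mu(t),\nu(t)\|\le C_2\ep^{\gamma_\al}.
$$
Unless $u_\tau\equiv0$, this supremum is also at least $C_2^{-1}\ep^{\gamma_\al}$, even when $\mu(0)=\nu(0)=0$.
\end{theorem}

\begin{remark}
The waves themselves have $\ell^2$ norm of order $\ep^{\al-3/2}$. So the relative error in \eqref{forever} is $O(\ep)$, while the error in (c) is comparable to the wave. Part (a) applies to every solution of small energy: take $\ep^{3/2}=\|r(0),p(0)\|^3+\|\delta r(0),\delta p(0)\|$.
\end{remark}

\begin{remark}
For $\al\le5/4$ we have $\gamma_\al\le0$, and the first hypothesis of Theorem \ref{sharp} allows two particles to start at the same point. Some extra assumption is therefore needed. We have not shown that the third hypothesis of Theorem \ref{linear} is needed, and for $\al\ne2$ we do not determine the longest time of validity. The profiles used in (c) depend on $\ep$.
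\end{remark}

\begin{remark}
For $\al=2$ we do not estimate a residual. We match the two ends of the spectrum of the lattice Lax matrix with the spectra of two Benjamin-Ono Lax operators. The matching commutes exactly with the flows, so the error need only be estimated at a fixed time. The integrable structure of each system is known. For the particles it is due to Moser \cite{Mo}, Kazhdan, Kostant \& Sternberg \cite{KKS}, Olshanetsky \& Perelomov \cite{OP} and Ruijsenaars \cite{Ru}. For Benjamin-Ono we rely on G\'erard \& Kappeler \cite{GK} and G\'erard \cite{G}. The observation that G\'erard's explicit formula leads to errors linear in time comes from the numerical analysis in \cite{ACD}.
\end{remark}

\begin{remark}
Hydrodynamic descriptions of Calogero-Sutherland particles by equations of Benjamin-Ono type appear in the physics literature \cite{ABW,SAX}. Wang \cite{Wa} approximates finitely many Calogero-Moser particles, uniformly in time, by multisolitons of the continuum Calogero-Moser model, which is a different limit. For the KdV limit of FPUT lattices see \cite{SW} and the recent papers \cite{KL,HJ}, which reach low regularity and logarithmically extended times.
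\end{remark}

Sections \ref{res} and \ref{gen} sharpen the residual and energy estimates of \cite{W}. Section \ref{per}, which is independent of them, treats periodic lattices with $\al=2$, with bounds uniform in the period. The three theorems are proved in Section \ref{proofs}.

We write $A\ls B$ for $A\le CB$, and $A\asymp B$ if also $B\ls A$. We often use the following sampling inequalities. If the points $x_j$ have spacings in $[1/2,3/2]$, then
\be\label{samp}
\|f(x_\cdot)\|\ls\|f\|+\|f'\|,\qquad \|f\|\ls\|f(x_\cdot)\|+\|f'\|,\qquad \|\delta f(x_\cdot)\|\ls\|f'\|.
\ee
They follow from the fundamental theorem of calculus on each $[x_j,x_{j+1}]$ and hold on the line or on a circle. In particular $\|f(\ep\,\cdot)\|_{\ell^2}\ls\ep^{-1/2}\|f\|_{H^1}$.

\section{Sharp residual estimates}\label{res}
Let $V(g)=(1+g)^{-\al}-1+\al g$, $G_mf_j=m^{-1}\sum_{l=0}^{m-1}f_{j+l}$ and $\delta^-f_j=f_j-f_{j-1}$. Since $\delta^-G_m^*f_j=(f_j-f_{j-m})/m$, the system \eqref{CM} reads
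\be\label{sys}
\dot r=\delta p,\qquad \dot p=\F(r):=\delta^-\sum_{m\ge1}m^{-\al}G_m^*V'(G_mr).
\ee
Each $G_m$ is a contraction on $\ell^2$ and on $\ell^\infty$. Hence $\F$ is Lipschitz on $\{r\in\ell^2:\|r\|_\infty\le1/2\}$, and solutions are unique and persist as long as $\|r\|_\infty$ stays below $1/2$.

The dispersion relation of \eqref{sys} is $\omega^2=k^2\sigma(k)$, where
$$
\sigma(k):=\al(\al+1)\sum_{m\ge1}m^{-\al}\sinc^2(mk/2)=:c^2-\kappa_3|k|^{\al-1}+\sigma_1(k).
$$

\begin{lemma}\label{symbol}
For all $k\in\R$, $|\sigma_1(k)|\ls|k|^{\min\{\al,2\}}$. If $\al>2$, then $\sigma_1(k)/k^2$ has a limit $d_\al>0$ as $k\to0$.
\end{lemma}

\begin{proof}
With $g_k(y)=y^{-\al}(1-\sinc^2(ky/2))$ we have
$$
\sigma_1(k)=\al(\al+1)\sum_{m\ge1}\int_{m-1}^m\big(g_k(y)-g_k(m)\big)\,dy .
$$
If $\al\le2$, the sum is bounded by $\int_0^\infty|g_k'|=|k|^\al\int_0^\infty|g_1'|$, and the last integral is finite. If $\al>2$, use $g_k\ls k^2y^{2-\al}$ for $m=1$ and $|g_k'|\ls k^2y^{1-\al}$ for $m\ge2$. These give the bound and allow dominated convergence. The limit is positive because $k^{-2}g_k(y)$ tends to the strictly decreasing function $y^{2-\al}/12$.
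\end{proof}

Let $u$ be as in Theorem \ref{sharp}. Put $b=(\kappa_2u^2/2-\kappa_3|D|^{\al-1}u)/\kappa_1$, so that \eqref{BO} says $u_\tau=-b_X$. Let $A_s=\sinc(sD/2)$ be the average over a centered interval of length $s$. With $X=\ep(j-ct)$ and $\tau=\ep^\al t$, the ansatz of \cite{IP,W} is
\be\label{ansatz}
\tilde r_j=-\ep^{\al-1}(A_\ep u)(X+\ep/2,\tau),\qquad \tilde p_j=c\ep^{\al-1}u(X,\tau)+\ep^{2\al-2}b(X,\tau).
\ee
It satisfies $\dot{\tilde r}=\delta\tilde p$ exactly, and by \eqref{samp}
\be\label{close}
\|\tilde r+\ep^{\al-1}u,\ \tilde p-c\ep^{\al-1}u\|_{\ell^2}\ls\ep^{\al-1/2}+\ep^{2\al-5/2}.
\ee
The right side is $O(\ep^{\gamma_\al})$, and is $o(\ep^{\gamma_\al})$ if $\al>2$. The first assertion below is from \cite{W}. We need the second for the lower bound.

\begin{proposition}\label{resprop}
Uniformly for $|t|\le\tau_0/\ep^\al$, the residual $\Res:=\F(\tilde r)-\dot{\tilde p}$ satisfies $\|\Res\|\ls\ep^{\gamma_\al+\al}$. If $\al>2$, then $\Res=d_\al\ep^{\al+2}u_{XXX}+o(\ep^{\al+3/2})$ in $\ell^2$.
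\end{proposition}

\begin{proof}
We regard all terms as functions of $X$ and measure them in $H^1$.

{\bf Part 1: the acceleration.} By the chain rule,
$$\dot{\tilde p}=-c^2\ep^\al u_X+\kappa_1\ep^{2\al-1}u_\tau+\ep^{3\al-2}b_\tau.$$
The function $b_\tau$ is bounded in $H^1$ because $2\al<6$.

{\bf Part 2: the force.} Since $G_m\tilde r_j=-\ep^{\al-1}(A_{\ep m}u)(X+\ep m/2)$,
$$
\F(\tilde r)=\ep\,\partial_X\sum_{m\ge1}m^{-\al}A_{\ep m}V'(-\ep^{\al-1}A_{\ep m}u).
$$
Expand $V'$ as a power series in the algebra $H^2$. The linear term contributes $-\ep^\al\sigma(\ep D)u_X$, and the terms of degree at least three contribute $O(\ep^{3\al-2})$. We have $\|A_s(A_su)^2-u^2\|_{H^2}\ls\min\{s^2,1\}$ and
\be\label{sum}
\sum_{m\ge1}m^{-\al}\min\{\ep^2m^2,1\}\ls\ep^{\al-1}.
\ee
So the quadratic term contributes $-\kappa_2\ep^{2\al-1}uu_X+O(\ep^{3\al-2})$.

{\bf Part 3: the difference.} By \eqref{BO}, $\Res=-\ep^\al\sigma_1(\ep D)u_X+O(\ep^{3\al-2})$. Now apply Lemma \ref{symbol} and \eqref{samp}, noting that $2\al\ge3\al-2$ if $\al\le2$ and $3\al-2>\al+2$ if $\al>2$.
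\end{proof}

\section{A general approximation theorem}\label{gen}
We use the energy method of \cite{SW,W} with two changes. Coercivity is taken from the term $m=1$ alone, and smallness is required only in $\ell^\infty$. This is what removes the threshold $\al_*$.

\begin{theorem}\label{energy}
Let $\tilde r,\tilde p$ be any $C^1$ curves in $\ell^2$ with $\dot{\tilde r}=\delta\tilde p$ and $\|\tilde r\|_\infty\le1/4$, and let $\Res=\F(\tilde r)-\dot{\tilde p}$. Suppose $(r,p)=(\tilde r+\eta,\tilde p+\xi)$ solves \eqref{sys} with $\|\eta\|_\infty\le1/4$ on the interval $I$ between $0$ and $t$. Then, with $C$ depending only on $\al$,
$$
\|\eta(t),\xi(t)\|\le C\Big(\|\eta(0),\xi(0)\|+\int_I\|\Res\|\Big)\exp\Big(C\int_I\|\delta\tilde p\|_\infty\Big).
$$
\end{theorem}

\begin{proof}
Let
$$
\mathcal H=\tfrac12\|\xi\|^2+\sum_{m\ge1}m^{-\al}\sum_j\big[V(G_mr)-V(G_m\tilde r)-V'(G_m\tilde r)G_m\eta\big]_j .
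$$
As $V''\asymp1$ on $[-1/2,1/2]$, the inner sum is comparable to $\|G_m\eta\|^2$. This is at most $\|\eta\|^2$, with equality for $m=1$. So $\mathcal H\asymp\|\eta,\xi\|^2$. Summation by parts gives
$$
\dot{\mathcal H}=\ip{\xi}{\Res}+\sum_{m\ge1}m^{-\al}\ip{V'(G_mr)-V'(G_m\tilde r)-V''(G_m\tilde r)G_m\eta}{G_m\delta\tilde p}.
$$
Thus $|\dot{\mathcal H}|\ls\|\Res\|\sqrt{\mathcal H}+\|\delta\tilde p\|_\infty\mathcal H$, and Gr\"onwall's inequality applies.
\end{proof}

When $\al\le5/4$ the $\ell^2$ error is not small, and we will control $\|\eta\|_\infty$ through second differences.

\begin{lemma}\label{second}
For solutions of \eqref{sys} with $\|r\|_\infty\le1/2$ there is a quantity $E\asymp\|\delta^2r,\delta^2p\|^2$ such that
$$|\dot E|\ls(\|\delta r\|_\infty+\|\delta p\|_\infty)E+\|\delta r\|_\infty^2\|\delta r\|\sqrt E.$$
\end{lemma}

\begin{proof}
For $g=G_mr$ write $\delta^2V'(g)=V''(g)\delta^2g+Q_m$. Then $(Q_m)_j=Q(g_j,\delta g_j,\delta g_{j+1})$, where
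$$Q(g,y,z)=V'(g+y+z)-2V'(g+y)+V'(g)-V''(g)(z-y).$$
On the convex set where $g,g+y,g+y+z\in[-1/2,1/2]$ we have $|Q_g|\ls y^2+z^2$ and $|Q_y|+|Q_z|\ls|y|+|z|$. Hence $\|\delta^-Q_m\|\ls\|\delta r\|_\infty^2\|\delta r\|+\|\delta r\|_\infty\|\delta^2r\|$. Take
$$E=\tfrac12\|\delta^2p\|^2+\tfrac12\sum_m m^{-\al}\sum_j\big[V''(G_mr)(G_m\delta^2r)^2\big]_j.$$
After summation by parts,
$$
\dot E=\sum_m m^{-\al}\Big(\ip{G_m\delta^2p}{\delta^-Q_m}+\tfrac12\sum_j\big[V'''(G_mr)(G_m\delta p)(G_m\delta^2r)^2\big]_j\Big),
$$
and the bound follows.
\end{proof}

\section{Approximation of periodic lattices}\label{per}
In this section $\al=2$. A \emph{configuration} is a pair $(x,p)$ with $x_j$ strictly increasing, $x_{j+N}=x_j+N$ and $p_{j+N}=p_j$. Functions of $x$ also have period $N$. Norms and inner products are taken over one period, without normalization, and inner products are linear in the first slot. We set $h=2\pi/N$ and assume that $\ep$ is small and $h\le\ep$. \emph{No constant depends on $N$, $\ep$ or $t$.}

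Let $\|f\|_W$ be the sum of the moduli of the Fourier coefficients of $f$, so that $\|f\|_\infty\le\|f\|_W$. Splitting the sum at frequency $\kappa\ge h$ gives
\be\label{wiener}
\|f\|_W\ls\kappa^{1/2}\|f\|+\kappa^{-1/2}\|f'\| .
\ee
For sequences the same holds with $\delta f$ in place of $f'$, and also $\|f\|_W\le\|f\|$. Finally, put
$$\Omega_t(\la)=e^{ith(\pi-h/2-\la)}.$$

\subsection{The Lax matrix of the lattice}
To a configuration we attach the triple $(K,U,e)$ on $\mathbf C^N$ given by $e=(1,\dots,1)$, $U=\diag(z_j)$ with $z_j=\exp(ihx_j)$, and
$$
K_{jj}=\pi-\frac h2-p_j,\qquad K_{jk}=\frac h{z_j\bar z_k-1}=-\frac h2-\frac{ih}2\cot\frac{h(x_j-x_k)}2\quad(j\ne k).
$$
Let $a=-Ke$, and note that $\re a=p$. Let $\la_0\le\dots\le\la_{N-1}$ be the eigenvalues of $K$, with orthonormal eigenvectors $\phi_n$. The \emph{gaps} are $\Delta_n=\la_n-\la_{n-1}-h$. The next lemma is essentially classical \cite{Mo,KKS,OP,Ru}; we prove it in our normalization.

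\begin{lemma}\label{lax}
{\rm(i)} We have
\be\label{rank}
U(K+h)U^*=K+h\,ee^*.
\ee
Conversely, any Hermitian $K$, unitary $U$ and vector $e$ on $\mathbf C^N$ which satisfy \eqref{rank} are unitarily equivalent to the triple of a configuration.

{\rm(ii)} Along a solution of \eqref{CM}, the triple at time $t$ is unitarily equivalent to $(K,U\Omega_t(K),e)$, where $(K,U,e)$ is the triple at time $0$.

{\rm(iii)} The gaps are nonnegative, and
\be\label{F}
F(\la):=1+h\ip{(K-\la)^{-1}e}{e}=\frac{\la_{N-1}+h-\la}{\la_0-\la}\prod_{n=1}^{N-1}\Big(1-\frac{\Delta_n}{\la_n-\la}\Big).
\ee

{\rm(iv)} We have
\be\label{trace}
\|a\|^2=\|p\|^2+2\sum_{m\ge1}m^{-2}\sum_{j=1}^NV(G_mr_j)=\sum_n(\la_n-nh)^2+h\sum_nn(N-n)\Delta_n .
\ee
\end{lemma}

\begin{proof}
(i) In an orthonormal eigenbasis of $U$, chosen so that $e_j\ge0$, \eqref{rank} says that $e_j=1$ and $(z_j\bar z_k-1)K_{jk}=h$ for $j\ne k$. In particular the $z_j$ are distinct. Ordering them around the circle defines $x$, and the diagonal of $K$ defines $p$.

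(ii) Let $B$ be the skew-Hermitian matrix with $B_{jk}=i|K_{jk}|^2=-ih^2z_jz_k/(z_j-z_k)^2$ for $j\ne k$ and $Be=0$. Write $\nabla=\frac d{dt}-[B,\cdot\,]$. Comparing entries gives $\nabla U=ihU(\pi-h/2-K)$. Applying $\nabla$ to \eqref{rank} then gives $U(\nabla K)U^*=\nabla K$, so $\nabla K$ is diagonal. Its diagonal entries are
$$-\dot p_j+h\sum_{k\ne j}|K_{jk}|^2\cot\frac{h(x_j-x_k)}2 .$$
They vanish by \eqref{CM}, because $\sum_{l\in\Z}2(y+lN)^{-3}=\frac{h^3}4\cos(hy/2)/\sin^3(hy/2)$. The equivalence is conjugation by the unitary solution of $\dot Y=BY$, $Y(0)=1$.

(iii) By \eqref{rank}, $K+hee^*$ has eigenvalues $\la_n+h$. They interlace those of $K$, and $F(\la)=\det(K+hee^*-\la)/\det(K-\la)$.

(iv) Taking the trace of the cube of \eqref{rank} gives
$$\|Ke\|^2=\tr K^2+h\tr K-2\pi\ip{Ke}{e}+\text{const},$$
where constants depend only on $N$. Also $\ip{Ke}e=-\sum p_j=\tr K+\text{const}$. So $\|a\|^2=\tr(K-\pi+h/2)^2+\text{const}$. At the equilibrium $x_j=j$, $p=0$ we have $a=0$, and \eqref{rank} shows inductively that $KU^ne=nhU^ne$ for $0\le n<N$. This determines the constant. Computing the trace from the entries, with $|K_{jk}|^2=\sum_l(x_j-x_k+lN)^{-2}$ and $\sum r_j=0$, gives the first equality. Computing it from the eigenvalues and summing by parts, with $2\sum_{l\ge n}(lh-\pi+h/2)=hn(N-n)$, gives the second.
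\end{proof}

Conservation of the energy in \eqref{trace} prevents collisions, so periodic solutions are global. The mirror image $(-x_{-j},-p_{-j})$ of a solution is again a solution. After relabeling $j\to-j$, its triple is $(K^-,U^*,e)$, where
$$K^-:=2\pi-K-hee^*.$$
The $n$th eigenvalue of $K^-$ is $2\pi-h-\la_{N-1-n}$, with eigenvector $U\phi_{N-1-n}$. With $K^+:=K$ we have $K^\pm e=\mp a$.

\subsection{Norm equivalence}
We next express the long-wave condition through conserved quantities. Fix real functions $\chi\in C_c^\infty(-1,1)$ and $\vartheta\in C_c^\infty(-2,4)$ with $\chi=1$ on $[-1/2,1/2]$ and $\vartheta(\la)=\la$ on $[-1,\pi]$.

\begin{lemma}\label{size}
The conditions
\begin{gather}
\|r,p\|\ls\ep^{1/2},\qquad\|\delta r,\delta p\|\ls\ep^{3/2},\label{I}\\
\|a\|\ls\ep^{1/2},\qquad \mathcal Q:=\|\vartheta(K^+)a,\vartheta(K^-)a\|\ls\ep^{3/2}\label{II}
\end{gather}
are equivalent. Hence they hold for all time if they hold initially. They imply
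\be\label{riemann}
\|2\re\chi(K^\pm)a-(p\mp\pi r)-\hat p(0)\|\ls\ep^{3/2},
\ee
where $\hat p(0)$ is the mean of $p$.
\end{lemma}

\begin{proof}
Since $V(g)=g^2(3+2g)/(1+g)^2$, \eqref{trace} gives $\|a\|\asymp\|r,p\|$ when either is small. So we may assume that both are $O(\ep^{1/2})$. Then $\mathcal W:=\|r\|_W+\|p\|_W$ is small too.

The partial fraction expansion of the cotangent gives
$$
(Kf)_j=(\pi-p_j)f_j-\frac h2\ip fe+i\,\mathrm{p.v.}\!\sum_{m\ne0}\frac{f_{j+m}}{m(1+r_{j,m})},\qquad r_{j,m}:=\frac{x_{j+m}-x_j}m-1.
$$
With $k\in h\Z\cap(-\pi,\pi]$ and $\beta(k)=ik/(e^{ik}-1)$, so that $|\beta|\le\pi/2$, we have
$$r_{j,m}=\sum_{k\ne0}\hat r(k)\beta(k)e^{ikj}\int_0^1e^{iskm}\,ds .$$
Expand $(1+r_{j,m})^{-1}$ in a geometric series. The sum $\mathrm{p.v.}\sum_m e^{ikm}/m$ equals $i(\pi\sgn k-k)$ for $|k|<2\pi$, and it is bounded by $\pi$ for all real $k$. Therefore the term of degree $n$ in $r$ is an operator of norm at most $\pi(\pi\|r\|_W/2)^n$. Applied to $e$, it gives a vector of norm at most $\pi(\pi/2)^n\|r\|_W^{n-1}\|r\|$, by Young's inequality. Writing $K_0^\pm$ for the matrices at equilibrium, we obtain
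\be\label{expand}
\|K^\pm-K_0^\pm\|\ls\mathcal W,\qquad \|a-p+\mathfrak m(D)r\|\ls\ep^{1/2}\mathcal W,
\ee
where $\mathfrak m(k)=\beta(k)(\pi\sgn k-k/2)$. Note that $|\mathfrak m(k)|\asymp1$ for $k\ne0$ and $\mathfrak m(k)=\pi\sgn k+O(|k|)$.

For $f\in C_c^\infty$, Fourier inversion and Duhamel's formula give $\|f(K^\pm)-f(K_0^\pm)\|\ls\mathcal W$. Also $K_0^\pm e^{\pm ikj}=ke^{\pm ikj}$ for $k\in h\Z\cap[0,2\pi)$, so $\|\vartheta(K_0^+)a,\vartheta(K_0^-)a\|\asymp\|\delta a\|$. Put $\mathcal D=\|\delta r,\delta p\|$. Since $\re a=p$, it follows from \eqref{expand} that
$$\mathcal Q\ls\mathcal D+\ep^{1/2}\mathcal W,\qquad \mathcal D\ls\mathcal Q+\ep^{1/2}\mathcal W .$$
By \eqref{wiener} with $\kappa=\Lambda\ep$, we have $\ep^{1/2}\mathcal W\ls\Lambda^{1/2}\ep^{3/2}+\Lambda^{-1/2}\mathcal D$. Taking $\Lambda$ to be a large constant proves the equivalence, and also $\mathcal W\ls\ep$. The quantities in \eqref{II} are conserved by Lemma \ref{lax}(ii).

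Finally, \eqref{expand} and $\hat r(0)=0$ give $\chi(K^\pm)a=\chi(K_0^\pm)(p\mp\pi r)+O(\ep^{3/2})$. For real $f$ we have $2\re\chi(K_0^\pm)f=f+\hat f(0)+O(\|\delta f\|)$. This yields \eqref{riemann}.
\end{proof}

\subsection{The Lax operator of the Benjamin-Ono equation}
The substitution
\be\label{scale}
w(x,t)=2\pi\ep\,u(\ep(x-\pi t),\ep^2t)
\ee
turns \eqref{BO} into
\be\label{bo}
w_t+\pi w_x+ww_x-\tfrac12|D|w_x=0 .
\ee
Let $\Pi$ be the orthogonal projection onto the Hardy space spanned by $e^{inhx}$, $n\ge0$. To a smooth real $w=\sum\hat w(n)e^{inhx}$ we attach the triple $(L,S,1)$ on this space, where
$$Lf=Df-\Pi(wf),\qquad Sf=e^{ihx}f .$$
The operator $S$ is an isometry onto $1^\perp$, and $S^*LS=L+h$, $L1=-\Pi w$. Let $\tilde\la_0\le\tilde\la_1\le\cdots$ be the eigenvalues of $L$, with orthonormal eigenfunctions $\psi_n$ and gaps $\tilde\Delta_n=\tilde\la_n-\tilde\la_{n-1}-h$.

We quote two results, rescaled from period $2\pi$ to period $N$. First, by \cite[Sections 2 and 3]{GK}, the gaps are nonnegative and
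\begin{gather}
\tilde F(\la):=h\ip{(L-\la)^{-1}1}{1}=\frac{2\pi}{\tilde\la_0-\la}\prod_{n\ge1}\Big(1-\frac{\tilde\Delta_n}{\tilde\la_n-\la}\Big),\label{Ft}\\
\hat w(0)=-\tilde\la_0-\sum_{n\ge1}\tilde\Delta_n,\qquad \|w-\hat w(0)\|^2=4\pi\sum_{n\ge1}n\tilde\Delta_n .\label{tracet}
\end{gather}
Second, smooth solutions of \eqref{bo} are global, and if $(L,S,1)$ is the triple at time $0$, then
\be\label{flow}
\text{the triple at time $t$ is unitarily equivalent to }(L,S\Omega_t(L),1).
\ee
Indeed, for $u_t=(|D|u-u^2)_x$ with period $2\pi$, \cite[Section 2]{G} provides unitaries $Y$ with $Y^*L(t)Y=L$, $Y^*1=e^{itL^2}1$ and $Y^*S^*Y=e^{it(L+1)^2}S^*e^{-itL^2}$. Conjugation by $Ye^{itL^2}$ therefore gives the triple $(L,Se^{-it(2L+1)},1)$. Halving time, rescaling and translating by $\pi t$ gives \eqref{flow}. The essential point for us is that \eqref{flow} and Lemma \ref{lax}(ii) contain the same function $\Omega_t$.

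\begin{lemma}\label{sizet}
The conditions
\begin{gather}
\|w\|\ls\ep^{1/2},\qquad\|w_x\|\ls\ep^{3/2},\label{It}\\
\|L1\|\ls\ep^{1/2},\qquad\|L^21\|\ls\ep^{3/2}\label{IIt}
\end{gather}
are equivalent and imply $\|w\|_W\ls\ep$. Under them, $\|w_{xx}\|\ls\ep^{5/2}$ is equivalent to $\|L^31\|\ls\ep^{5/2}$. All these bounds persist for all time under \eqref{bo}.
\end{lemma}

\begin{proof}
We have $\|L1\|\asymp\|w\|$ and $\|L^21+D\Pi w\|\le\|w\|_W\|w\|$. Use \eqref{wiener} with $\kappa=\Lambda\ep$ as in Lemma \ref{size}. Then $\|L^31+D^2\Pi w\|\ls\|w\|_W\|w_x\|+\|w\|_W^2\|w\|\ls\ep^{5/2}$. The norms $\|L^k1\|$ are conserved by \eqref{flow}.
\end{proof}

The following stability estimate is needed only for Theorem \ref{linear}; compare \cite{ACD}.

\begin{lemma}\label{stab}
Let $v,w$ be smooth periodic solutions of \eqref{bo}. If $v(0)$ satisfies \eqref{It} and $\|v_{xx}(0)\|\ls\ep^{5/2}$, then
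$\|w(t)-v(t)\|\ls(1+\ep^2|t|)\|w(0)-v(0)\|$.
\end{lemma}

\begin{proof}
Let $L_v,L_w$ be the Lax operators at time $0$. Put $T_w=\Omega_{-t}(L_w)S^*$ and define $T_v$ likewise. By \eqref{flow}, $N\hat w(n,t)=\ip{T_w^n\Pi w(0)}1$, and similarly for $v$. Since $\|T_wg\|^2=\|g\|^2-|\ip g1|^2/N$, we have $\sum_n|\ip{T_w^ng}1|^2\le N\|g\|^2$. Write $T_w^n-T_v^n=\sum_{l<n}T_w^{n-1-l}(T_w-T_v)T_v^l$. Minkowski's inequality, followed by Duhamel's formula for $\Omega_{-t}(L_w)-\Omega_{-t}(L_v)$, gives
$$
\|\Pi(w-v)(t)\|\le\|w(0)-v(0)\|\Big(1+h|t|\sum_{l\ge1}\sup_s\|e^{isL_v}T_v^l\Pi v(0)\|_\infty\Big).
$$
Take $\kappa=\ep+lh$. By \eqref{wiener}, $\|g\|_\infty\ls\kappa^{1/2}\|g\|+\kappa^{-1/2}\|L_vg\|$. The right side is unchanged by $e^{isL_v}$. By \eqref{flow} we may evaluate it with $S^{*l}\Pi v(t)$ in place of $T_v^l\Pi v(0)$ and the Lax operator of $v(t)$ in place of $L_v$. By Lemma \ref{sizet} the two norms are then $O(\ep^{5/2}\kappa^{-2})$ and $O(\ep^{5/2}\kappa^{-1})$. Finally, $h\sum_{l\ge1}\ep^{5/2}(\ep+lh)^{-3/2}\ls\ep^2$.
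\end{proof}

\subsection{Matching the spectra}
Let $M=\lfloor N/3\rfloor$. Consider a configuration and a smooth function $w$ such that
\be\label{agree}
\|a\|\ls\ep^{1/2},\qquad\sum_{n>M}\tilde\Delta_n\le h,\qquad \la_n=\tilde\la_n\quad(0\le n\le M).
\ee
By \eqref{trace}, $|\la_n-nh|\le\|a\|$. In particular $\la_0>-1$, $2<\la_M<3$ and $\sum\Delta_n\le2\|a\|$.

\begin{lemma}\label{match}
Assume \eqref{agree}. Then $\rho:=(F/\tilde F)^{1/2}$ satisfies $\rho\asymp1$ on $[-1,\la_M]$ and $|\rho'|+|\rho''|\ls1$ on $[-1,1]$. The eigenvectors can be chosen so that, for some numbers $\theta_m$ of modulus one,
\begin{align}
\ip e{\phi_n}&=\rho(\la_n)\ip1{\psi_n}&&(n\le M),\label{m1}\\
\rho(\la_m+h)\ip{U\phi_m}{\phi_n}&=\theta_m\,\rho(\la_n)\ip{S\psi_m}{\psi_n}&&(m,n<M).\label{m2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{F} and \eqref{Ft},
$$
\rho(\la)^2=\frac{\la_{N-1}+h-\la}{2\pi}\prod_{M<n<N}\Big(1+\frac{\Delta_n}{\la_{n-1}+h-\la}\Big)^{-1}\prod_{n>M}\Big(1+\frac{\tilde\Delta_n}{\tilde\la_{n-1}+h-\la}\Big).
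$$
For $\la\le\la_M$ the denominators in the products are at least $(n-M)h$. The terms $\tilde\Delta_n/((n-M)h)$ sum to at most $1$. The terms $\Delta_n/((n-M)h)$ sum to $O(1)$ as well: \eqref{trace} gives $\sum_{M<n\le2N/3}\Delta_n\ls h$, while $(n-M)h\ge2$ for $n>2N/3$. So $\rho\asymp1$. On $[-1,1]$ the denominators exceed $1$, and logarithmic differentiation bounds the derivatives.

Comparing the residues of $F=\rho^2\tilde F$ at $\la_n$ gives \eqref{m1} in modulus, and we choose the phase of $\phi_n$ accordingly.

The vector $U\phi_m$ is an eigenvector of $K+hee^*$, and $S\psi_m$ is an eigenvector of the compression of $L$ to $1^\perp$. In both cases the eigenvalue is $\la=\la_m+h$, and it is simple. If $\Delta_{m+1}>0$, then $\la$ is not an eigenvalue of $K$ or $L$. Up to phases, the two unit vectors are then
$$
\sqrt{h/F'(\la)}\,(K-\la)^{-1}e\qquad\text{and}\qquad\sqrt{h/\tilde F'(\la)}\,(L-\la)^{-1}1 .
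$$
As $\tilde F(\la)=0$, we have $F'(\la)=\rho(\la)^2\tilde F'(\la)$, and \eqref{m2} follows from \eqref{m1}. If $\Delta_{m+1}=0$, neither $F$ nor $\tilde F$ has a pole at $\la=\la_{m+1}$, so $\ip e{\phi_{m+1}}=\ip1{\psi_{m+1}}=0$. The two vectors are then $\phi_{m+1}$ and $\psi_{m+1}$ up to phases, and \eqref{m2} holds again.
\end{proof}

We call the configuration and $w$ \emph{matched} if \eqref{agree}, \eqref{m1} and \eqref{m2} hold with every $\theta_m=1$. Under the two flows, both sides of \eqref{m2} are multiplied by $\Omega_t(\la_m)$ and nothing else changes. Hence \emph{a matched pair stays matched for all time}. The key estimate is that matched pairs are close in physical space.

\begin{proposition}\label{key}
If a configuration is matched with a function $w$ satisfying \eqref{It}, then
$$\|\chi(K)a-(\Pi w)(x_\cdot)\|\ls\ep^{3/2}.$$
\end{proposition}

\begin{proof}
Define bounded operators $J,J_h$ from the Hardy space to $\mathbf C^N$ by
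$$J\psi_n=(\chi\rho)(\la_n)\phi_n,\qquad J_h\psi_n=(\chi\rho)(\la_n+h)\phi_n\qquad(n<M),$$
and by zero on the other $\psi_n$. Then $JL=KJ$, and $J1=\chi(K)e$ by \eqref{m1}. Thus $J\Pi w=-JL1=\chi(K)a$. Sampling at the points $x_j$ sends $1$ to $e$ and intertwines $S$ with $U$. We show that $J$ nearly does the same.

{\bf Part 1: a commutator.} Let $R=JS-UJ_h$. Its matrix entries are
$$
R_{nm}:=\ip{R\psi_m}{\phi_n}=(\chi\rho)(\la_n)\ip{S\psi_m}{\psi_n}-(\chi\rho)(\tilde\la_m+h)\ip{U\phi_m}{\phi_n},
$$
where the first term is absent unless $n<M$ and the second is absent unless $m<M$. We have
$$LS-S(L+h)=\ip{\cdot}{y}1,\qquad KU-U(K+h)=-h\ip{U\cdot}{e}e,$$
where $y=N^{-1}S^*L1$ and so $\|y\|\ls h\ep^{1/2}$. Compare the $(0,m)$ entries of these identities using \eqref{m1} and \eqref{m2}. Since $F$ has a pole at $\la_0$, $\ip e{\phi_0}\ne0$, and we find
$-h\rho(\la_m+h)\ip{U\phi_m}e=\ip{\psi_m}y$ for $m<M$.
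The $(n,m)$ entries now give, for all $n$ and $m$,
\be\label{Rnm}
R_{nm}=\chi[\la_n,\tilde\la_m+h]\,\ip{\psi_m}y\ip e{\phi_n},\qquad\chi[\la,\la']:=\frac{\chi(\la)-\chi(\la')}{\la-\la'}.
\ee
If $\la_n=\tilde\la_m+h$ we read $\chi[\la,\la]=\chi'(\la)$, and both sides of \eqref{Rnm} vanish. Indeed, either $\la_n$ lies outside the support of $\chi$, or else \eqref{m2} applies, $\Delta_n=0$ and $\ip e{\phi_n}=0$.

Since $|\chi[\la,\la']-\chi[0,\la']|\ls|\la|$, replacing $\la_n$ by $0$ in the divided difference changes $R$ by an operator of Hilbert-Schmidt norm $O(\|y\|\|Ke\|)=O(h\ep)$. Therefore
$$Rg=\ip g{y'}e+O(h\ep\|g\|),\qquad y':=\chi[0,L+h]y,\qquad\|y'\|\ls h\ep^{1/2}.$$
Let $q=\rho(h)/\rho(0)=1+O(h)$. The function $(\chi\rho)(\la+h)-q(\chi\rho)(\la)$ vanishes at $\la=0$ and has derivative $O(h)$. So $\|J_hg-qJg\|\ls h\|Lg\|$. As $\|w\|_\infty\ls\ep$, we conclude that
\be\label{inter}
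JSg=qUJg+\ip g{y'}e+O\big(h\|Dg\|+h\ep\|g\|\big).
\ee

{\bf Part 2: iteration.} Let $f=\sum\hat w(n)e^{inhx}$, where this sum and those below run over $0\le n\le1/h$. Then $\|\Pi w-f\|_{H^1}\ls\|w_x\|\ls\ep^{3/2}$. By \eqref{trace} the spacings of the $x_j$ are close to $1$, so by \eqref{samp} it is enough to compare $Jf$ with $f(x_\cdot)$.

Put $f_n=S^{*n}f$, so that $f_n=\hat w(n)+Sf_{n+1}$. By \eqref{inter},
$$Jf_n=\hat w(n)\chi(K)e+\ip{f_{n+1}}{y'}e+qUJf_{n+1}+O(h\ep^{3/2}).$$
The recursion ends after $O(1/h)$ steps. Also $U$ is unitary and $|q^n-1|\ls nh\le1$. Hence
$$
Jf=\sum q^n\big(\hat w(n)+\ip{f_{n+1}}{y'}\big)U^ne+\sum q^n\hat w(n)U^n(\chi(K)-1)e+O(\ep^{3/2}).
$$
The second sum is $O(\|w\|_W\|Ke\|)=O(\ep^{3/2})$. Since $(U^ne)_j=e^{inhx_j}$, the first sum is $(f+g)(x_\cdot)$, where
$$g=\sum\big((q^n-1)\hat w(n)+q^n\ip{f_{n+1}}{y'}\big)e^{inhx}.$$
We have $\sum\|f_{n+1}\|^2=N\sum n|\hat w(n)|^2\le h^{-1}\|w\|\|w_x\|\ls\ep^2/h$. As $g$ has frequencies at most $1$,
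$$\|g\|_{H^1}^2\ls\|w_x\|^2+N\cdot h^2\ep\cdot\ep^2/h\ls\ep^3 .$$
One more use of \eqref{samp} finishes the proof.
\end{proof}

\subsection{Approximation for all time}
It remains to construct matched pairs.

\begin{proposition}\label{periodic}
{\rm(a)} For every periodic solution of \eqref{CM} satisfying \eqref{I} there are smooth periodic solutions $w^\pm$ of \eqref{bo} satisfying \eqref{It}, and constants $c^\pm=O(N^{-1/2})$, such that
\be\label{perest}
\sup_{t\in\R}\big\|\pm p(t)-\pi r(t)-w^\pm(\pm x_\cdot(t),t)-c^\pm\big\|\ls\ep^{3/2}.
\ee
{\rm(b)} Let smooth periodic data $w^\pm(0)$ satisfying \eqref{It} be given. After adding constants of size $O(\sqrt{\ep/N})$ to them, there is a periodic solution of \eqref{CM} satisfying \eqref{I} and \eqref{perest}.
\end{proposition}

\begin{proof}
It suffices to arrange, at $t=0$, that \eqref{I} and \eqref{It} hold, that the configuration is matched with $w^+$, and that its mirror image is matched with $w^-$. All of this then persists, and Proposition \ref{key} gives
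$$\|\pm\chi(K^\pm)a-(\Pi w^\pm)(\pm x_\cdot)\|\ls\ep^{3/2}$$
at every time. Take twice the real part and use \eqref{riemann}. This gives \eqref{perest} with the conserved quantities $c^\pm=\hat w^\pm(0)\mp\hat p(0)$.

{\bf Part 1: from the lattice to the functions.} By symmetry it is enough to construct $w^+$. We reconstruct a finite gap potential (compare \cite{GK}). Put $\tilde\la_n=\la_n$ for $n\le M$ and $\tilde\la_n=\la_M+(n-M)h$ for $n>M$. Let $L=\diag(\tilde\la_n)$ on a Hilbert space with orthonormal basis $\psi_n$, and let $\mathcal X$ be the span of $\psi_0,\dots,\psi_M$.

The right side of \eqref{Ft} is now rational, with interlacing zeros and poles. It therefore equals $h\ip{(L-\la)^{-1}\tilde e}{\tilde e}$ for some $\tilde e\in\mathcal X$, and letting $\la\to\infty$ gives $\|\tilde e\|^2=N$. By Cramer's rule on $\mathcal X$, the compression of $L$ to $\tilde e^\perp$ has the eigenvalues $\tilde\la_m+h$, $m\ge0$. Let $S\psi_m$ be corresponding unit eigenvectors, with arbitrary phases for $m<M$ and with $S\psi_m=\psi_{m+1}$ for $m\ge M$. Then $S$ is an isometry onto $\tilde e^\perp$ and $S^*LS=L+h$.

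The operator $S^*$ preserves $\mathcal X$, and its powers eventually map each $\psi_n$ into $\mathcal X$. If $S^*g=zg$ with $g\in\mathcal X$ and $|z|=1$, then $Sg=\bar zg$. Hence $\ip{Lg}g=\ip{LSg}{Sg}=\ip{Lg}g+h\|g\|^2$, so $g=0$. Thus $S^{*n}\to0$ strongly, and exponentially fast on $\mathcal X$. It follows that the $S^n\tilde e$ form an orthogonal basis, which we identify with $e^{inhx}$. Since $S^*LS=L+h$, the matrix of $L-D$ is Hermitian and Toeplitz. Its first column $N^{-1}\ip{S^{*n}L\tilde e}{\tilde e}$ decays exponentially. So $(L,S,\tilde e)$ is the triple of a smooth real function $w^+$.

Condition \eqref{agree} holds, and we use the free phases to make every $\theta_m=1$. By \eqref{m1}, $\|L1\|\ls\|a\|$ and $\|L^21\|\ls\|\vartheta(K)a\|$. Lemmas \ref{size} and \ref{sizet} now give \eqref{It}.

{\bf Part 2: from the functions to the lattice.} By \eqref{tracet}, $\sum_{n>M}\tilde\Delta_n^\pm\ls\ep/N$ and
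$$\tilde\la_M^\pm-Mh=-\hat w^\pm(0)-\sum_{n>M}\tilde\Delta_n^\pm=O(\sqrt{\ep/N}).$$
Adding this constant to $w^\pm$ preserves \eqref{It} and makes $\tilde\la_M^\pm=Mh$. Define
$$\la_n=\tilde\la_n^+\quad\text{and}\quad\la_{N-1-n}=2\pi-h-\tilde\la_n^-\qquad(0\le n\le M),$$
and $\la_n=nh$ for the remaining $n$. The gaps of this list are $\Delta_n=\tilde\Delta_n^+$ and $\Delta_{N-n}=\tilde\Delta_n^-$ for $1\le n\le M$, and zero otherwise.

Let $K=\diag(\la_n)$. By interlacing, the right side of \eqref{F} equals $1+h\ip{(K-\la)^{-1}e}e$ for some vector $e$. Then $K+hee^*$ has eigenvalues $\la_m+h$. Let $U\phi_m$ be corresponding unit eigenvectors, with arbitrary phases. Then \eqref{rank} holds, and Lemma \ref{lax}(i) gives a configuration. By \eqref{tracet},
$$\sum_n|\la_n-nh|=\sum_{n\le M}n(\tilde\Delta_n^++\tilde\Delta_n^-)\ls\ep ,$$
so \eqref{trace} gives $\|a\|^2\ls\ep$. Thus \eqref{agree} holds for the configuration and $w^+$, and for the mirror image and $w^-$.

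We match the first pair by choosing the phases of $U\phi_m$ for $m<M$. The mirror image has eigenvectors $U\phi_{N-1-m}$ and unitary $U^*$, so we match the second pair by choosing the phases of $U\phi_{N-1-m}$ for $m<M$. These two sets of indices are disjoint, and neither choice affects $K^\pm$ or $e$.

Finally, $\ip e{\phi_n}=0$ for $M<n<N-M$ because those gaps vanish, and $\la_n>4$ for $n\ge N-M$. So \eqref{m1} and \eqref{IIt} give $\|\vartheta(K^+)a\|\ls\ep^{3/2}$. The same argument applies to $K^-$. This proves \eqref{II} and hence \eqref{I}.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{linear} and \ref{sharp}}\label{proofs}
We use two known facts about \eqref{bo} on the line. Data in $H^1$ give global solutions in $C(\R;H^1)$, which conserve the $L^2$ norm \cite{T}. Distributional solutions in $L^\infty_{\rm loc}(\R;H^1)$ are determined by their data \cite{MP}.

\begin{proof}[Proof of Theorem \ref{main}]
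{\bf Part 1: the limit $N\to\infty$.} Let $\al=2$ and fix $\ep$. Suppose $w_N$ are smooth $N$-periodic solutions of \eqref{bo} satisfying \eqref{It}. Over one period they are bounded in $H^1$, with $\partial_tw_N$ bounded in $H^{-1}$, uniformly in $t$. So they are uniformly bounded and equicontinuous on $\R^2$, and a subsequence converges locally uniformly to some $w\in L^\infty(\R;H^1(\R))$ satisfying \eqref{It}. For a test function $\varphi$ we have $|D|\varphi_x\in L^1$, so dominated convergence shows that $w$ solves \eqref{bo}. It is the unique solution with its initial value.

Suppose next that $x^N$ are $N$-periodic solutions of \eqref{CM} satisfying \eqref{I}, labeled so that $x_0^N(0)$ is bounded. Their spacings lie in $[1/2,3/2]$, their velocities and accelerations are bounded, and the series in \eqref{CM} converges uniformly. So a subsequence converges, for each $j$ and locally in $C^1$ in time, to a global solution of \eqref{CM} satisfying \eqref{I}. If \eqref{perest} holds for each $N$, then $c^\pm\to0$ and Fatou's lemma gives
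\be\label{lineest}
\sup_{t\in\R}\|\pm p(t)-\pi r(t)-w^\pm(\pm x_\cdot(t),t)\|\ls\ep^{3/2}.
\ee
By \eqref{scale}, this is \eqref{forever}.

{\bf Part 2: statements (a) and (b).} For (a), restrict $r(0)$ and $p(0)$ to $-N/2\le j<N/2$ and extend them periodically. Subtract from $r(0)$ its mean, which is $O(N^{-1/2})$, and keep $x_0(0)$. Since $r_j(0),p_j(0)\to0$ as $|j|\to\infty$, these configurations satisfy \eqref{I} for large $N$. Apply Proposition \ref{periodic}(a) and Part 1. By uniqueness for \eqref{sys}, the limit is the given solution.

For (b), approximate $w^\pm(\cdot,0)$ in $H^1$ by smooth functions supported in $(-N/2,N/2)$ and extend these periodically. Apply Proposition \ref{periodic}(b) and Part 1. The added constants tend to zero, so the limits are the given $w^\pm$.

{\bf Part 3: statement (c).} Let $\al\ne2$. At wave number $\ep$ the lattice has frequency $\omega=\ep\sqrt{\sigma(\ep)}$, whereas \eqref{BO} predicts $\omega_0=c\ep-(\kappa_3/\kappa_1)\ep^\al$. By Lemma \ref{symbol},
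$$\omega^2-\omega_0^2=\ep^2\big(\sigma_1(\ep)-(\kappa_3/\kappa_1)^2\ep^{2\al-2}\big)\ne0$$
for small $\ep$. Put $T=\pi/|\omega-\omega_0|$. Fix a real $\varphi\in C_c^\infty$ with $\|\varphi\|=1$, and for large $R$ let
$$
Z(X,s)=R^{-1/2}\varphi(X/R)\cos(X-s),\qquad y_j(t)=-\ep^{\al-2}R^{-1/2}\varphi(\ep j/R)\sin(\ep j-\omega t).
$$
Take $\tilde r=\delta y$ and $\tilde p=\dot y$, and solve \eqref{CM} with $x_j(0)=j+y_j(0)$ and $p(0)=\tilde p(0)$. Then \eqref{long} holds with a fixed $C_1$.

Let $R\to\infty$ with $\ep$ fixed. Then $y$ stays bounded in $\ell^2$, its Fourier transform concentrates at $\pm\ep$, and $y,\dot y\to0$ in $\ell^\infty$. The linear part of $\F(\delta y)$ applies the continuous multiplier $-k^2\sigma(k)$ to $y$, and the remainder is $O(\|\tilde r\|_\infty\|\tilde r\|)$. So $\|\Res\|\to0$ uniformly on $[0,T]$. By Theorem \ref{energy} and continuity, the solution exists on $[0,T]$ and $\|\eta,\xi\|\to0$ there. Consequently $\sup_j|x_j-j|\to0$ as well.

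Below, $o(1)$ refers to letting $R\to\infty$ and then $\ep\to0$. Since $\omega/\ep\to c$, we have shown that
$$\|\tfrac12(p/c-r)-\ep^{\al-1}Z(\ep x_\cdot,\omega t)\|=o(1)\,\ep^{\al-3/2}.$$
Let $\mathcal E=\ep^{3/2-\al}\sup_{[0,T]}\|\mu,\nu\|$. By \eqref{two} and the second inequality in \eqref{samp},
\be\label{track}
\|u^+(\cdot-c\ep t,\ep^\al t)-Z(\cdot,\omega t)\|\le C\mathcal E+o(1),\qquad0\le t\le T.
\ee
Here $C$ depends only on $\al$, and $o(1)$ is uniform over $u^+$ bounded by $C_2$ in $H^1$.

On the other hand, $z(X,\tau)=Z(X,-\kappa_3\tau/\kappa_1)$ solves \eqref{BO} up to a remainder $f$, where $\|f\|\to0$ and $\|z_X\|_\infty\to0$ as $R\to\infty$. Subtracting the equations and integrating by parts gives
$$\frac d{d\tau}\|u^+-z\|^2\ls\|z_X\|_\infty\|u^+-z\|^2+\|f\|\|u^+-z\|.$$
With \eqref{track} at $t=0$, this yields $\|u^+(\cdot-c\ep T,\ep^\al T)-Z(\cdot,\omega_0T)\|\le C\mathcal E+o(1)$. But $Z(\cdot,\omega_0T)=-Z(\cdot,\omega T)$ and $\|Z\|^2\to1/2$. Comparing with \eqref{track} at $t=T$ gives $\sqrt2\le2C\mathcal E+o(1)$. So (c) holds with $c_0=1/(2C)$.
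\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Let $v$ be the solution of \eqref{bo} which corresponds to $u$ under \eqref{scale}. By periodic approximation as above, $v$ satisfies \eqref{It} for all time, and Lemma \ref{stab} holds on the line for $v$ and any $H^1$ solution $w$.

{\bf Part 1: evaluation at $x_j(t)$.} The hypotheses make $\|r(0)\|_\infty$ small, and then \eqref{samp} gives \eqref{long} with a larger constant. So there are $w^\pm$ satisfying \eqref{It} and \eqref{lineest}. At $t=0$, the second inequality in \eqref{samp} gives $\|w^+-v,\,w^-\|\ls\ep^{3/2}$. By Lemma \ref{stab} and conservation of $\|w^-\|$,
$$\|w^+(t)-v(t)\|\ls\ep^{3/2}(1+\ep^2|t|),\qquad\|w^-(t)\|\ls\ep^{3/2}.$$
The $x$-derivatives of $v$ and $w^\pm$ are $O(\ep^{3/2})$ in $L^2$. So \eqref{samp} and \eqref{lineest} give the asserted bound. They also give $\|p+\pi r\|\ls\ep^{3/2}$ for all $t$.

{\bf Part 2: evaluation at $j$.} Let $Y(t)=\sup_j|x_j(t)-j|$. Since $|v(x_j)-v(j)|^2\le Y\int_{j-Y}^{j+Y}v_x^2$, the two versions of $(\mu,\nu)$ differ by $O((1+Y)\ep^{3/2})$. As $Y(0)\le C_1$, Part 1 applies, and it remains to bound $Y(t)$.

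Let $y(s,t)$ be the piecewise linear interpolant of $x_j(t)-j$. Then $\|y_s\|\ls\ep^{1/2}$ and $\|y_t+\pi y_s\|\ls\|p+\pi r\|+\|\delta p\|\ls\ep^{3/2}$. So $g(s)=y(s+\pi t,t)-y(s,0)$ satisfies $\|g\|\ls\ep^{3/2}|t|$ and $\|g'\|\ls\ep^{1/2}$. Hence $\|g\|_\infty^2\ls\ep^2|t|$, and $Y(t)\ls1+\ep|t|^{1/2}\ls1+\ep^2|t|$.

{\bf Part 3: an example.} Let $u_0(X)=2/(\pi(1+4X^2))$. Then $u=u_0(X-\tau)$ is the Benjamin-Ono soliton of speed one. By \cite[Theorem 1]{IP}, for each $s>\pi$ the relation
$$x_j=j-\pi^{-1}\arctan\big(k(x_j-st)\big),\qquad k=(s^2-\pi^2)/\pi,$$
defines a solution of \eqref{CM}. With $q(y)=k/(\pi(1+k^2y^2))$ and $y_j=x_j-st$, it satisfies $r_j=-\int_{y_j}^{y_{j+1}}q$ and $p_j=sq(y_j)/(1+q(y_j))$. Take $s=\pi+\ep+\ep^2$, so that $k=2\ep+O(\ep^2)$. Then, uniformly in $t$, both $-r_j$ and $p_j/\pi$ equal $\ep u_0(\ep(j-st))$ up to $O(\ep^{3/2})$ in $\ell^2$. So the hypotheses hold. Since $\ep(j-st)=X-\tau-\ep^3t$, \eqref{samp} gives $\|\mu(t)\|\ge C^{-1}\ep^{7/2}|t|-C\ep^{3/2}$ for $|t|\le\ep^{-3}$.
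\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\tilde r,\tilde p$ be given by \eqref{ansatz}, and put $\eta=r-\tilde r$, $\xi=p-\tilde p$. We have
$$\|\tilde r\|_\infty\ls\ep^{\al-1},\qquad\|\delta\tilde r\|_\infty+\|\delta\tilde p\|_\infty\ls\ep^\al,\qquad\|\delta^2\tilde r,\delta^2\tilde p\|\ls\ep^{\al+1/2}.$$

{\bf Part 1: the upper bound.} By \eqref{close}, Proposition \ref{resprop} and Theorem \ref{energy},
\be\label{up}
\|\eta,\xi\|\ls\ep^{\gamma_\al}
\ee
for $|t|\le\tau_0/\ep^\al$, as long as $\|\eta\|_\infty\le1/4$. If $\al>5/4$ then $\gamma_\al>0$, and by continuity this condition never fails.

If $\al\le5/4$, work on an interval around $0$ where also $\|\delta\eta\|_\infty+\|\delta\xi\|_\infty\le\ep^\al$. There $\|r\|\ls\ep^{\al-3/2}$, so
$$\|\delta r\|\ls\ep\|r\|+\ep^{-1}\|\delta^2r\|\ls\ep^{-1}(\ep^{\al+1/2}+\sqrt E).$$
Lemma \ref{second} gives $|\dot E|\ls\ep^\al(E+\ep^{2\al+1})$, and hence $\|\delta^2\eta,\delta^2\xi\|\ls\ep^{\al+1/2}$. Interpolating with \eqref{up}, we get for $f=\eta,\xi$
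$$
\|f\|_\infty\ls\|f\|^{3/4}\|\delta^2f\|^{1/4}\ls\ep^{7(\al-1)/4},\qquad
\|\delta f\|_\infty\ls\|f\|^{1/4}\|\delta^2f\|^{3/4}\ls\ep^{\al+(\al-1)/4}.
$$
These bounds hold at $t=0$ by hypothesis, and for small $\ep$ they improve on both assumed bounds. So \eqref{up} holds on the whole interval. By \eqref{close}, the upper bound follows.

{\bf Part 2: the lower bound for $\al\le2$.} Inserting \eqref{one} into $\dot r=\delta p$ gives, uniformly,
$$\dot\mu-\delta\nu=\ep^{2\al-1}\big(g(X,\tau)+o(1)\big).$$
Here $g=u_\tau$ if $\al<2$, and $g=u_\tau+\frac\pi2u_{XX}$ if $\al=2$. In the second case $\int gu\,dX=-\frac\pi2\|u_X\|^2$. So $g\not\equiv0$ in both cases.

Choose $\varphi\in C_c^\infty(\R\times(-\tau_0,\tau_0))$ with $\iint g\varphi=1$, and regard it as a sequence through $X=\ep(j-ct)$, $\tau=\ep^\al t$. Then $\|\dot\varphi,\delta\varphi\|\ls\ep^{1/2}$. Pair the identity with $\varphi$, integrate in $t$, and move the derivative and the difference onto $\varphi$. We obtain
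$$\ep^{\al-2}(1+o(1))\ls\ep^{1/2-\al}\sup_t\|\mu,\nu\|,$$
which is the claim.

{\bf Part 3: the lower bound for $\al>2$.} Now choose $\varphi$ with $\iint u_{XXX}\varphi=1$, and put $\psi_j=-c(A_\ep\varphi)(X+\ep/2,\tau)$. Then $\|\dot\varphi-\delta^-\psi,\ \dot\psi-c^2\delta\varphi\|\ls\ep^{\al-1/2}$. Since $c^2=V''(0)\zeta_\al$,
\begin{align*}
\frac d{dt}\big(\ip\xi\varphi+\ip\eta\psi\big)={}&\ip\Res\varphi+\ip\xi{\dot\varphi-\delta^-\psi}+\ip\eta{\dot\psi-c^2\delta\varphi}\\
&+V''(0)\sum_mm^{-\al}\ip\eta{(1-G_m^*G_m)\delta\varphi}\\
&-\sum_mm^{-\al}\ip{V'(G_mr)-V'(G_m\tilde r)-V''(0)G_m\eta}{G_m\delta\varphi}.
\end{align*}
We have $\|(1-G_m^*G_m)\delta\varphi\|\ls\ep^{1/2}\min\{\ep^2m^2,1\}$, so the first sum is $O(\ep^{\al-1/2}\|\eta\|)$ by \eqref{sum}. By \eqref{up}, the second sum is bounded by a constant times
$$\|\tilde r\|_\infty\|\eta\|\|\delta\varphi\|+\|\eta\|^2\|\delta\varphi\|_\infty\ls(\ep^{\al-1/2}+\ep^{5/2})\|\eta\|\ls\ep^{\al-1/2}\|\eta\|.$$
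Integrating in time gives $|\int\ip\Res\varphi\,dt|\ls\ep^{-1/2}\sup_t\|\eta,\xi\|$. By Proposition \ref{resprop}, the left side is $\ep(d_\al+o(1))$. Hence $\sup_t\|\eta,\xi\|\ge C^{-1}\ep^{3/2}$. By \eqref{close}, the same is true of $\mu,\nu$.
\end{proof}

\end{document}
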